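\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Local Converse Theorem for $\RU_{2r+1}$}
\numberwithin{equation}{section}

\title{A short proof of the local converse theorem for $\RU_{2r+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Q.~Zhang proved that an irreducible generic supercuspidal representation of the unitary group $\RU_{2r+1}$ of a quadratic extension $E/F$ of $p$-adic fields is determined by its central character and its gamma factors twisted by the generic representations of $\GL_n(E)$, $1\le n\le r$. We give a short proof, which uses only the twists with $n=r$. Howe vectors, partial Bessel functions and the induction over Bruhat cells are replaced by the positivity of one integral of a matrix coefficient over an abelian unipotent group.
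\end{abstract}

\maketitle

\section*{Introduction}

Fix a quadratic extension $E/F$ of $p$-adic fields and an integer $r\ge1$, and write $\RU_{2r+1}$ for the corresponding quasi-split unitary group. The purpose of this note is to give a short proof of the following result.

\begin{theorem*}
Suppose that two irreducible generic supercuspidal representations $\pi$ and $\pi_0$ of $\RU_{2r+1}$ have equal central characters, and that
$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi_0\times\tau,\psi)$$
for every irreducible generic representation $\tau$ of $\GL_r(E)$. Then $\pi\cong\pi_0$.
\end{theorem*}

The gamma factors are those of the Rankin--Selberg integrals of \cite{BAS}. The case $r=1$ is due to Baruch \cite{Ba}. The general case is the main theorem of Q.~Zhang \cite{Zh}, where the equality is assumed for $\GL_n(E)$ for all $n\le r$. The statement above therefore contains Zhang's theorem. It can in turn be deduced from that theorem by means of the stability \cite{Zh} and multiplicativity \cite{CW} of gamma factors, so our contribution is the proof.

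Zhang's argument goes by induction on $n$. It uses Howe vectors and the results of Cogdell--Shahidi--Tsai \cite{CST} to remove the Bruhat cells from the difference of two partial Bessel functions, one Bruhat interval at a time. The same method has since been applied to other groups \cite{Jo,HL,YZ}. A second approach to such theorems passes through Langlands parameters; see \cite{Mat,AS}. For unitary groups it rests on the endoscopic classification \cite{Mok}, the comparison of gamma factors \cite{CW}, and the converse theorem for general linear groups \cite{Ch,JL}.

Our argument uses neither approach. Let $G=\RU_{2r+1}$, let $N$ be its standard maximal unipotent subgroup and $Q$ its Siegel parabolic subgroup, and let $V$ be the center of the unipotent radical of $Q$. We take Whittaker functions $W,W_0$ of $\pi,\pi_0$ that agree on $Q$, put $\Phi=W-W_0$, and consider the identity
$$\int_V\left(\int_{N\bs G}\Phi(gv)\overline{\Phi(g)}\,dg\right)dv=\int_{N\bs G}\left(\int_V\Phi(gv)\,dv\right)\overline{\Phi(g)}\,dg.$$
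By the functional equation for $\GL_r(E)$, the inner integral on the right vanishes on an open set of full measure. By supercuspidality, the left side is a positive multiple of the squared norm of the average of $\Phi$ over a large compact subgroup of $V$. So $W$ and $W_0$ have the same average, and the two Whittaker models meet.

Several ingredients are borrowed. Comparing Whittaker functions that agree on a mirabolic subgroup is the method of \cite{He,Chen,JL}. Using a section of small support to turn the functional equation into a Mellin transform on the open cell is familiar from \cite{Ba,CPS}; our Proposition \ref{prop:vanish} is a counterpart of the case $n=r$ of \cite[Proposition 4.3]{Zh}. For general linear groups, Chai \cite{Ch} showed by a kernel formula that information on the open cell suffices. Integrals of matrix coefficients over subgroups, and their positivity, are standard in the theory of periods \cite{II,LM,SV}, and Lemma \ref{lem:conv} comes from the same comparison of Harish-Chandra functions that makes the local periods of \cite{II} converge. To our knowledge, the use of this positivity in place of the analysis of the smaller cells is new.

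The definition of the gamma factors, which is all that we take from \cite{Zh}, is recalled in \S1. In \S2 we state the classical results that we quote. Two lemmas are proved in \S3, and the theorem in \S4.

\section*{Notation}

Let $x\mapsto\bar x$ be the conjugation of $E/F$, let $|\cdot|$ be the normalized absolute value of $E$, and let $q_E$ be the order of its residue field. Fix a nontrivial additive character $\psi_0$ of $F$ and set $\psi=\psi_0\circ\tr_{E/F}$. On the group $Z_k$ of upper unitriangular matrices in $\GL_k(E)$ we have the character $\psi_{Z_k}(z)=\psi(\sum_i z_{i,i+1})$.

With $J_k$ the $k\times k$ antidiagonal matrix of ones, put
$$G=\RU_{2r+1}=\{g\in\GL_{2r+1}(E): {}^t\bar gJ_{2r+1}g=J_{2r+1}\}.$$
Its center is the compact group $E^1=\{x\in E:x\bar x=1\}$. The stabilizer $H$ of the middle basis vector is the group $\RU_{2r}$. For $X=G$ or $H$, let $B_X=A_XN_X$ be the upper triangular Borel subgroup and $\delta_X$ its modulus character. Let $K_X$ be a special maximal compact subgroup in good position with respect to the diagonal torus $A_X$, so that $X=N_XA_XK_X$. We write $N=N_G$ and $\psi_N(n)=\psi(n_{1,2}+\dots+n_{r,r+1})$.

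Elements of $G$ are written in blocks of sizes $(r,1,r)$. For $a\in\GL_r(E)$ put $a^*=J_r{}^t\bar a^{-1}J_r$ and $m(a)=\diag(a,1,a^*)$. Let $L=m(\GL_r(E))$; we identify $Z_r$ with $m(Z_r)$. The block upper triangular subgroup of $G$ is $Q=E^1LY$, where $Y$ is its unipotent radical. Put
$$V=Y\cap H=\left\{\begin{pmatrix}I_r&0&x\\&1&0\\&&I_r\end{pmatrix}\in G\right\},\qquad
w=\begin{pmatrix}&&I_r\\&1&\\I_r&&\end{pmatrix}m\big(\diag(-1,1,\dots,(-1)^r)\big)\in H.$$
Then $P=LV$ is the Siegel parabolic subgroup of $H$, and $N=YZ_r$, $N_H=VZ_r$. The group $V$ is a vector space over $F$, it is normal in $Q$, and $\psi_N$ is trivial on it. Conjugation by $w$ is an involution of $Z_r$ that preserves $\psi_{Z_r}$.

Let $\Delta(g)$ be the determinant of the lower left $r\times r$ block of $g\in G$. The open cell for $Q$ is
$$G^\circ=\{g\in G:\Delta(g)\ne0\}=YwQ.$$
Its complement has measure zero, and $(y,q)\mapsto ywq$ is a homeomorphism $Y\times Q\to G^\circ$.

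For a character $\chi$ of a closed subgroup $R$ of a group $X$, we denote by $C_c^\infty(R\bs X,\chi)$ the space of smooth functions $f$ on $X$ with $f(ux)=\chi(u)f(x)$ for $u\in R$ and with compact support modulo $R$. Right translation is denoted by $\rho$. The space $\CS=C_c^\infty(N\bs G,\psi_N)$ carries the $G$-invariant inner product
$$\langle\Phi_1,\Phi_2\rangle=\int_{N\bs G}\Phi_1(g)\overline{\Phi_2(g)}\,dg.$$
Finally, $f_1\ll f_2$ means that $f_1\le Cf_2$ for some constant $C$.

\section{The local gamma factors}

\subsection{Induced representations of $\RU_{2r}$}
Let $(\tau,V_\tau)$ be an irreducible generic representation of $\GL_r(E)$ and $\lambda$ a nonzero $\psi_{Z_r}^{-1}$-Whittaker functional on it. The Whittaker model $\CW(\tau,\psi_{Z_r}^{-1})$ consists of the functions $a\mapsto\lambda(\tau(a)e)$ with $e\in V_\tau$. Let $I(s,\tau)$ be the space of smooth functions $f_s:H\to V_\tau$ such that
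$$f_s(m(a)vh)=|\det a|^{s+\frac{r-1}{2}}\tau(a)f_s(h)\qquad(a\in\GL_r(E),\ v\in V,\ h\in H).$$
We work with the scalar functions $\xi_s=\lambda\circ f_s$, on which the standard intertwining operator is
\begin{equation}\label{eq:M}
M(s,\tau)\xi_s(h)=\int_V\xi_s(w^{-1}vh)\,dv.
\end{equation}
This integral converges absolutely when $\Re(s)$ is large, and it continues meromorphically in $s$. Both $\xi_s$ and $M(s,\tau)\xi_s$ transform on the left under $N_H$ by $\psi_N^{-1}$.

\subsection{The functional equation}
Let $\pi$ be an irreducible generic supercuspidal representation of $G$, with Whittaker model $\CW(\pi,\psi_N)$. Since the center of $G$ is compact, the matrix coefficients of $\pi$ have compact support, and $\CW(\pi,\psi_N)\subset\CS$ by \cite[\S6]{CS}.

If $\Phi\in\CS$, then $\Phi|_H$ has compact support modulo $N_H$. Indeed, suppose that $\Phi$ is supported in $N\Omega$ with $\Omega$ compact, and that $\Phi(nak)\neq0$ with $n\in N_H$, $a\in A_H$, $k\in K_H$. Then $a$ lies in the projection to $A_G$ of the compact set $\Omega K_H\cap B_G$. Consequently the zeta integral
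$$\Psi(\Phi,\xi)=\int_{N_H\bs H}\Phi(h)\xi(h)\,dh$$
is a finite sum, both for $\xi=\xi_s$ and for $\xi=M(s,\tau)\xi_s$. The gamma factor is, by definition, the meromorphic function for which
\begin{equation}\label{eq:FE}
\Psi(W,M(s,\tau)\xi_s)=\gamma(s,\pi\times\tau,\psi)\,\Psi(W,\xi_s)
\end{equation}
for all $W\in\CW(\pi,\psi_N)$ and all $\xi_s$. See \cite[Proposition 1.1]{Zh} or \cite[\S2.2]{CW}. Renormalizing it by a factor that depends only on $s,\tau,\psi$ and the central character of $\pi$ has no effect on the theorem.

\section{Some classical results}

\subsection{Whittaker functions on general linear groups}
Let $P_{r+1}\subset\GL_{r+1}(E)$ be the mirabolic subgroup, consisting of the matrices with last row $(0,\dots,0,1)$.

\begin{prop}[{Gelfand--Kazhdan \cite{GK}; see also \cite[\S3]{BZ}}]\label{prop:GK}
The representation of $P_{r+1}$ on $C_c^\infty(Z_{r+1}\bs P_{r+1},\psi_{Z_{r+1}})$ is irreducible.
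\end{prop}

\begin{prop}[{Jacquet--Shalika \cite[Lemma 3.2]{JS}; see also \cite[Corollary 2.1]{Chen}}]\label{prop:JS}
Let $\phi\in C_c^\infty(Z_r\bs\GL_r(E),\psi_{Z_r})$. Suppose that $\int_{Z_r\bs\GL_r(E)}\phi(a)W_\tau(a)\,da=0$ for every irreducible generic $\tau$ and every $W_\tau\in\CW(\tau,\psi_{Z_r}^{-1})$. Then $\phi=0$.
\end{prop}

\subsection{Harish-Chandra's function}
For $X=G$ or $H$, define $\eta_X(nak)=\delta_X(a)^{1/2}$ using $X=N_XA_XK_X$. Harish-Chandra's function is the $K_X$-biinvariant function
$$\Xi_X(g)=\int_{K_X}\eta_X(kg)\,dk.$$
Put $\|g\|=\max_{i,j}|g_{ij}|\ge1$ and $\sigma(g)=1+\log\|g\|$. Let
$$A^+=\{m(\diag(a_1,\dots,a_r)):|a_1|\le\dots\le|a_r|\le1\}.$$
The positive roots of both groups have absolute value at most $1$ on $A^+$, and the Cartan decomposition of $H$ reads $H=K_HA^+K_H$. The following are cases of two estimates that hold for all reductive $p$-adic groups.

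\begin{prop}[{Harish-Chandra; see \cite[Lemme II.1.1, Proposition II.4.5]{Wa}}]\label{prop:HC}
There is $d>0$ such that:
\begin{enumerate}
\item $\delta_X(a)^{1/2}\ll\Xi_X(a)\ll\delta_X(a)^{1/2}\sigma(a)^d$ for $a\in A^+$ and $X=G,H$;
\item $\int_V\Xi_H(v)\sigma(v)^{-d}\,dv<\infty$.
\end{enumerate}
\end{prop}

\section{Two preparatory lemmas}

From now on, $\pi$ and $\pi_0$ are irreducible generic supercuspidal representations of $G$ whose central characters agree. Gamma factors play no role in this section.

\subsection{Whittaker functions that agree on $Q$}

\begin{lem}\label{lem:match}
There are $W\in\CW(\pi,\psi_N)$ and $W_0\in\CW(\pi_0,\psi_N)$ with $W|_Q=W_0|_Q$ and $W(1)=1$.
\end{lem}

\begin{proof}
Taking the upper left $(r+1)\times(r+1)$ block identifies $LY/V$ with $P_{r+1}$. Under this identification $N/V$ becomes $Z_{r+1}$, and $\psi_N$ becomes $\psi_{Z_{r+1}}$. Since $LY$ is closed in $G$, restriction to $LY$ is an $LY$-equivariant map
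$$\CW(\pi,\psi_N)\longrightarrow C_c^\infty(Z_{r+1}\bs P_{r+1},\psi_{Z_{r+1}}).$$
It is nonzero, because some Whittaker function is nonzero at $1$. By Proposition \ref{prop:GK} it is onto. The same holds for $\pi_0$. So we can choose $W$ and $W_0$ with the same restriction to $LY$ and with value $1$ at the identity. As the central characters are equal, they agree on $Q=E^1LY$.
\end{proof}

\subsection{A convergence lemma}

\begin{lem}\label{lem:conv}
For every $\Phi\in\CS$, we have $\displaystyle\int_V\int_{N\bs G}|\Phi(gv)\Phi(g)|\,dg\,dv<\infty$.
\end{lem}

\begin{proof}
Choose a compact open set $\Omega\subset N\bs G$ that is right $K_H$-stable and contains the support of $\Phi$, and put
$$\nu(g)=\vol\{x\in\Omega:xg\in\Omega\}\qquad(g\in G).$$
This function is $K_H$-biinvariant. Since $|\Phi|$ is bounded, it is enough to show that $\nu$ is integrable over $V$.

The function $\eta_G$ is bounded below by a positive constant on $\Omega$, and $\Omega$ lies in the image of $A_0K_G$ for some compact $A_0\subset A_G$. Integrating in Iwasawa coordinates, we find for $g\in G$ that
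$$\nu(g)\ll\int_\Omega\eta_G(xg)\,dx\ll\int_{A_0}\int_{K_G}\eta_G(akg)\,\delta_G(a)^{-1}\,dk\,da\ll\Xi_G(g).$$

Now let $a=m(\diag(a_1,\dots,a_r))\in A^+$, so that $\|a\|=|a_1|^{-1}$. The quotient $\mathrm{Lie}(N)/\mathrm{Lie}(N_H)$ is $E^r$, on which $a$ acts by $\diag(a_1,\dots,a_r)$. Hence
$$\delta_G(a)=\delta_H(a)\,|a_1\cdots a_r|\le\delta_H(a)\,\|a\|^{-1}.$$
Applying Proposition \ref{prop:HC}(1), first to $G$ and then to $H$, gives
$$\nu(a)\ll\delta_H(a)^{1/2}\,\|a\|^{-1/2}\sigma(a)^d\ll\Xi_H(a)\,\sigma(a)^{-d},$$
because $\sigma(a)^{2d}\ll\|a\|^{1/2}$. The functions $\nu$ and $\Xi_H$ are $K_H$-biinvariant, and $\sigma(kak')\ll\sigma(a)$ for $k,k'\in K_H$. So the Cartan decomposition gives $\nu(h)\ll\Xi_H(h)\sigma(h)^{-d}$ for all $h\in H$. The lemma follows from Proposition \ref{prop:HC}(2).
\end{proof}

\section{Proof of the local converse theorem}

We now assume in addition that $\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi_0\times\tau,\psi)$ for every irreducible generic representation $\tau$ of $\GL_r(E)$.

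\begin{prop}\label{prop:vanish}
Suppose that $W\in\CW(\pi,\psi_N)$ and $W_0\in\CW(\pi_0,\psi_N)$ agree on $Q$, and put $\Phi=W-W_0$. Then for every $g\in G^\circ$ the function $v\mapsto\Phi(gv)$ on $V$ has compact support, and
$$\int_V\Phi(gv)\,dv=0.$$
\end{prop}

\begin{proof}
Write $g=ywq$ with $y\in Y$ and $q\in Q$. Then
$$\Phi(gv)=\psi_N(y)\,(\rho(q)\Phi)(w\cdot qvq^{-1}).$$
Since $q$ normalizes $V$, and $\rho(q)W$ and $\rho(q)W_0$ again agree on $Q$, it suffices to treat $g=w$. For $a\in\GL_r(E)$, put
$$\phi(a)=\int_V\Phi(wm(a)v)\,dv\quad\text{if }|\det a|=1,\qquad\phi(a)=0\quad\text{otherwise}.$$
We shall show that $\phi$ is well defined and vanishes identically. The value at $a=1$ then gives the proposition.

\emph{Step 1: $\phi$ belongs to $C_c^\infty(Z_r\bs\GL_r(E),\psi_{Z_r})$.}
Let $\Phi$ be supported in $N\Omega$ with $\Omega$ compact. The set $\Omega_1=\{x\in\Omega:|\Delta(x)|=1\}$ is a compact subset of $G^\circ$. Suppose that $|\det a|=1$ and $\Phi(wm(a)v)\ne0$. Since $N=Y\cdot wZ_rw^{-1}$, there are $y\in Y$ and $z\in Z_r$ with $ywm(za)v\in\Omega$. This element lies in $\Omega_1$, because $|\Delta(ywm(za)v)|=|\det a|$. In view of the homeomorphism $Y\times Q\to G^\circ$, both $za$ and $v$ lie in compact sets that depend only on $\Omega$. So the integral defining $\phi$ runs over a fixed compact set, and $\phi$ is locally constant with compact support modulo $Z_r$. Finally, $\phi(za)=\psi_{Z_r}(z)\phi(a)$ for $z\in Z_r$, because conjugation by $w$ preserves $\psi_{Z_r}$.

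\emph{Step 2: the functional equation.}
Fix an irreducible generic $\tau$ and a vector $e\in V_\tau$, and let $W_\tau(a)=\lambda(\tau(a)e)$. Choose an open subgroup $K'\subset K_H$ so small that it fixes $\Phi$, and that $\tau(a)e=e$ whenever $m(a)v\in P\cap K'$. There is then a section $f_s\in I(s,\tau)$, supported on $PK'$, with $f_s(k)=e$ for $k\in K'$. The function $\xi_s=\lambda\circ f_s$ satisfies
$$\xi_s(m(a)vk)=|\det a|^{s+\frac{r-1}{2}}W_\tau(a)\qquad(a\in\GL_r(E),\ v\in V,\ k\in K').$$
As $P\subset Q$, the function $\Phi$ vanishes on $PK'$. Hence $\Psi(W,\xi_s)=\Psi(W_0,\xi_s)$. By \eqref{eq:FE} and the equality of the gamma factors,
\begin{equation}\label{eq:zero}
\Psi(\Phi,M(s,\tau)\xi_s)=0
\end{equation}
as a meromorphic function of $s$.

\emph{Step 3: unfolding.}
Take $\Re(s)$ large. Insert \eqref{eq:M} into \eqref{eq:zero}, and use $\Phi(vh)=\Phi(h)$ for $v\in V$. The resulting double integral converges absolutely, since \eqref{eq:M} does and the outer integral is a finite sum. Up to positive constants depending on the measures and on $K'$, we obtain
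\begin{align*}
0&=\int_{N_H\bs H}\int_V\Phi(vh)\,\xi_s(w^{-1}vh)\,dv\,dh
=\int_{Z_r\bs H}\Phi(h)\,\xi_s(w^{-1}h)\,dh
=\int_{Z_r\bs H}\Phi(wh)\,\xi_s(h)\,dh\\
&=\int_{Z_r\bs\GL_r(E)}\int_V\Phi(wm(a)v)\,W_\tau(a)\,|\det a|^{s+\frac{r-1}{2}}\,dv\,da.
\end{align*}
Here we used successively that $N_H=VZ_r$, that $w$ normalizes $Z_r$, and that the Haar measure of $H$ on $PK'$ is $da\,dv\,dk$ in the coordinates $m(a)vk$.

Grouping the last integral according to the value of $|\det a|$ expresses it as an absolutely convergent Laurent series in $q_E^{-s}$. This series vanishes for all large $\Re(s)$, so all of its coefficients vanish. Its constant term is
$$\int_{Z_r\bs\GL_r(E)}\phi(a)W_\tau(a)\,da.$$
Since $\tau$ and $e$ were arbitrary, Proposition \ref{prop:JS} gives $\phi=0$.
\end{proof}

\begin{proof}[Proof of the theorem]
Take $W$ and $W_0$ as in Lemma \ref{lem:match}, and put $\Phi=W-W_0$ and $c(g)=\langle\rho(g)\Phi,\Phi\rangle$. Lemma \ref{lem:conv} allows us to apply Fubini's theorem:
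\begin{equation}\label{eq:key}
\int_Vc(v)\,dv=\int_{N\bs G}\left(\int_V\Phi(gv)\,dv\right)\overline{\Phi(g)}\,dg=0.
\end{equation}
The last equality holds by Proposition \ref{prop:vanish}, because the complement of $G^\circ$ has measure zero.

The linear form $\langle\,\cdot\,,\Phi\rangle$ is smooth, so
$$c(g)=\langle\rho(g)W,\Phi\rangle-\langle\rho(g)W_0,\Phi\rangle$$
is the difference of a matrix coefficient of $\pi$ and a matrix coefficient of $\pi_0$. It therefore has compact support. Choose a compact open subgroup $V_0$ of $V$ that contains the support of $c|_V$, and let
$$T=\frac1{\vol(V_0)}\int_{V_0}\rho(v)\,dv.$$
This is a self-adjoint idempotent on $\CS$, and it preserves both Whittaker models. By \eqref{eq:key},
$$\vol(V_0)\,\langle T\Phi,T\Phi\rangle=\vol(V_0)\,\langle T\Phi,\Phi\rangle=\int_{V_0}c(v)\,dv=0.$$
Thus $TW=TW_0$. This function is nonzero: $\psi_N$ is trivial on $V$, so $(TW)(1)=W(1)=1$. The irreducible subspaces $\CW(\pi,\psi_N)$ and $\CW(\pi_0,\psi_N)$ of $\CS$ have a nonzero vector in common. Hence they coincide, and $\pi\cong\pi_0$.
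\end{proof}

\end{document}
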